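\documentclass[final,3p,times]{elsarticle}
\biboptions{comma,sort&compress}
\usepackage{amsmath,amssymb}
\def\as{\alpha_{\mathrm{S}}}
\def\cE{{\cal E}}
\def\Em{E_{T\,max}}

\begin{document}

\begin{frontmatter}

\title{Diphoton production with smooth cone isolation beyond fixed order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We study the QCD cross section for two isolated photons in hadron collisions
beyond fixed order. The NNLO and N$^3$LO predictions for this process use a
smooth isolation cone to avoid non-perturbative fragmentation. We show that the
smooth cone generates a non-perturbative correction of its own, proportional to
the \emph{square root} of $\Lambda_{\rm QCD}/(\Em R)$, and we derive it at the
fully-differential level. It is a shift of the isolation profile, fixed by two
process-independent parameters. We then consider the quark--gluon channel to all
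orders in the large-$n_f$ approximation and find a renormalon at $u=1/4$. We
reduce its residue, including gluon splitting, to an explicit integral and prove
that this integral does not vanish. Finally, we present a weighted cone
criterion that gives the same NLO cross section, needs no fragmentation
functions, and has no square-root correction.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\noindent
Photon pairs provide a precise test of QCD at hadron colliders, and they form
the continuum under the signal $H\to\gamma\gamma$. The theoretical uncertainty
quoted for their production rate has now reached a few percent. At this level
one needs to know how the perturbative series behaves at higher orders, and what
it leaves out.

\medskip\noindent
The next-to-leading order (NLO) corrections to $pp\to\gamma\gamma X$, including
fragmentation, are implemented in \texttt{DIPHOX}~\cite{Binoth}. The
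next-to-next-to-leading order (NNLO) corrections were obtained in
Refs.~\cite{Catani2011,Cieri} with $q_T$ subtraction~\cite{CG}, and were studied
further in Refs.~\cite{Campbell,Catani2018,GGHW}. The N$^3$LO cross section has
recently been computed~\cite{N3LO}. These NNLO and N$^3$LO results use Frixione's
smooth cone~\cite{Frixione}, either alone or inside a standard cone (hybrid
isolation~\cite{Siegert}). An NNLO calculation with the standard cone and
fragmentation functions has also just appeared~\cite{GHHS}.

\medskip\noindent
The smooth cone is infrared (IR) safe, but IR safety does not say how fast the
sensitivity to long distances disappears. Isolation is known to enhance the
dependence on the cutoff of slicing methods~\cite{ET,CNV}. That dependence is
technical and vanishes with the cutoff. It is also known that the lowest scale in
an isolated cross section is the isolation energy times the cone
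radius~\cite{BFX}. To our knowledge, neither the leading physical power
correction to the smooth cone cross section nor its large-order behaviour has
been determined.

\medskip\noindent
We determine both here. The power correction is of order
$\sqrt{\Lambda}$, where $\Lambda\equiv\Lambda_{\rm QCD}$, and is therefore
parametrically larger than the linear corrections familiar from
jets~\cite{DMS}. We use established tools: the expansion by regions~\cite{BS},
Wilson lines for soft-collinear radiation~\cite{BTWZ}, the boost argument of Lee
and Sterman~\cite{LS}, and the large-$n_f$ method~\cite{BBB,NS,FLN}. Fractional
powers have been met before in event shapes with singular weights~\cite{MW} and
in groomed jet masses~\cite{HMPS}, where a boost argument is also used. In our
case they arise because the constraint is imposed on a continuum of cones. Our
results are analytic, and we do not compute a new fixed-order coefficient.

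\section{Diphoton production beyond fixed order}
\label{sec:power}
\noindent
We study the reaction $h_1+h_2\to\gamma\gamma+X$. Let $r_j$ be the distance of
particle $j$ from a photon in the $\eta$--$\phi$ plane. The photon is isolated if
\begin{equation}
\label{smooth}
\sum_{r_j\le\rho}E_{Tj}<\cE(\rho)\quad\hbox{for all }\rho\le R\,,\qquad
\cE(\rho)=\Em\left(\frac{1-\cos\rho}{1-\cos R}\right)^{n},
\end{equation}
where $\Em$ is a constant or equals $\epsilon_\gamma p_T^\gamma$. We take
$1/2<n<3/2$, which includes the usual choice $n=1$. The cuts on the photons are
described by a function $F$, which keeps them hard and separated from each other.
We require that a shift of order $k$ in the photon momenta changes the accepted
rate by ${\cal O}(k)$, as it does for ordinary cuts and histogram bins. Powers of
logarithms are understood in all the ${\cal O}$ symbols below.

\medskip\noindent
At NLO there is at most one final-state parton. If it has transverse energy $E$
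and lies at a distance $r<R$ from a photon, the event is accepted when
$E<\cE(r)$. We define two integrals over the boundary of this region,
\begin{equation}
\label{Sigma}
\Sigma_i=\sum_{\rm photons}\int d\sigma^{\gamma\gamma+i}_{LO}\;F\;
\theta(R-r)\;\delta\big(E-\cE(r)\big)\,\sqrt{\cE'(r)}\;,\qquad i=q,g\,.
\end{equation}
Here $q$ includes antiquarks, and the isolation of the other photon is included
in $F$. These are positive tree-level quantities. Our first result is
\begin{equation}
\label{main}
\sigma=\sigma_{\rm pert}+\Omega_q\,\Sigma_q+\Omega_g\,\Sigma_g
+{\cal O}(\Lambda^{p})\,,\qquad
p=\frac{2\min(n,1)}{2n+1}>\frac12\,.
\end{equation}
The parameters $\Omega_i$ are of order $\sqrt\Lambda$ and do not depend on the
process, the cuts or the isolation parameters. Their coefficients are given at
the lowest order in $\as$. Equivalently, one makes the replacement
$\cE(r)\to\cE(r)+\Omega_i\sqrt{\cE'(r)}$ in the real NLO term and expands to
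first order.

\medskip\noindent
To derive Eq.~(\ref{main}), let the parton be accompanied by particles with
transverse energies $\omega_j$. We now denote by $E$ the total transverse energy
of the parton and its companions. A cone of radius $\rho\ge r$ contains the
energy $E-\sum_{r_j>\rho}\omega_j$. The constraints~(\ref{smooth}) for all such
cones are therefore exactly equivalent to
\begin{equation}
\label{exact}
E<\cE(r)+\min_{r\le\rho\le R}
\Big[\cE(\rho)-\cE(r)+\sum_{r_j>\rho}\omega_j\Big]\,.
\end{equation}
Suppose that the companions are emitted at angles $\delta_j\ll r$ from the
parton. Then $x_j=r_j-r$ is the component of the angular displacement that points
away from the photon, and the last term in Eq.~(\ref{exact}) becomes
\begin{equation}
\label{W}
W(s)=\min_{x\ge0}\Big[s\,x+\sum_{x_j>x}\omega_j\Big]\,,\qquad s=\cE'(r)\,.
\end{equation}
For one companion, $W=\theta(x_1)\min(\omega_1,sx_1)$. In general,
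\begin{equation}
\label{subadd}
0\le W(s)\le\sum_j\theta(x_j)\min(\omega_j,sx_j)\,.
\end{equation}
The upper bound follows by choosing $x$ in Eq.~(\ref{W}) to be the largest
positive $x_j$ with $sx_j<\omega_j$, or $x=0$ if there is none.

\medskip\noindent
Consider an emission with fixed transverse momentum $k_t=\omega\delta$ relative
to the parton. As a function of $Y=\ln\omega$, the quantity
$\min(\omega,s\delta)$ has the maximum $\sqrt{sk_t}$ and falls exponentially on
both sides of it. Since $s\sim E/r$ on the boundary, the maximum lies at
\begin{equation}
\label{region}
\frac{\omega}{E}\sim\frac{\delta}{r}\sim\sqrt{\frac{k_t}{Q_r}}\;,
\qquad Q_r\equiv r\,\cE(r)\,.
\end{equation}
For $k_t\ll Q_r$ this radiation is both soft and collinear, and it satisfies the
constraints with $\rho<r$ automatically. By colour coherence it is emitted by two
Wilson lines in the representation of the parton~\cite{BTWZ}. One line, $S$,
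follows the parton. The other, $\bar S$, represents the rest of the event.

\medskip\noindent
In the region~(\ref{region}) we can expand
\begin{equation}
\label{expand}
\theta\big(\cE(r)+W-E\big)=\theta\big(\cE(r)-E\big)
+W\,\delta\big(E-\cE(r)\big)+\dots
\end{equation}
The first term is inclusive over the radiation. It cannot produce a square root,
even when the matrix element is expanded further in $\omega/E$ and $\delta/r$.
Such an expansion contains only integer powers of $e^{Y}$, whose integrals are
scaleless and belong to the hard-collinear and wide-angle regions. The second
term in Eq.~(\ref{expand}) involves the average
\begin{equation}
\label{operator}
\langle W(s)\rangle_i=\frac{1}{d_i}\sum_X{\rm Tr}\,
\big|\langle X|\bar S^\dagger S|0\rangle\big|^2\;W_X(s)\,,
\end{equation}
where $d_i$ is the dimension of the colour representation. A boost along the
parton leaves the Wilson lines unchanged. It acts on the particles as
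$\omega_j\to e^{Y}\omega_j$ and $x_j\to e^{-Y}x_j$, and hence
$W_X(s)\to e^{Y}W_X(se^{-2Y})$. It follows that
\begin{equation}
\label{boost}
\langle W(s)\rangle_i=e^{Y}\langle W(se^{-2Y})\rangle_i\quad\hbox{for all }Y\,,
\qquad\hbox{that is,}\qquad
\langle W(s)\rangle_i=\Omega_i\sqrt{s}\,.
\end{equation}
This defines $\Omega_i$, which has the dimension of the square root of a mass.
Inserting Eq.~(\ref{boost}) in Eq.~(\ref{expand}) gives the two terms displayed
in Eq.~(\ref{main}).

\medskip\noindent
It remains to estimate the other regions with $k_t\sim\Lambda$. We first keep $r$
fixed, with $Q_r\gg\Lambda$.
\begin{itemize}
\item[(a)] Wide-angle soft radiation changes $E$ by ${\cal O}(\Lambda/r)$.
Hard-collinear splitting and recoil change $r$ by ${\cal O}(\Lambda/E)$. Both
effects have relative size $\Lambda/Q_r$, as do the terms neglected in
Eqs.~(\ref{W}) and~(\ref{expand}). The recoil of the photons is also linear in
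$\Lambda$.
\item[(b)] Radiation at an angle $\delta$ crosses the outer edge of the cone only
if $|R-r|\lesssim\delta$. The effect is of order $\omega\delta=k_t$ per unit of
$Y$, and is again linear.
\item[(c)] A particle with $\omega\sim\Lambda/r$ violates Eq.~(\ref{smooth}) by
itself if it falls within a distance $r(\Lambda/Q_r)^{1/2n}$ of the photon. This
has a probability of order $(\Lambda/Q_r)^{1/n}$.
\end{itemize}
We then integrate over $r$. Near the photon, the tree-level measure is
proportional to $dE\,dr/r$ for a quark and to $r\,dr\,dE/E$ for a gluon. Since
$\cE(r)\propto r^{2n}$, the weights per unit of $\ln r$ are $r^{2n}$ and $r^2$,
respectively. The expansion in $\Lambda/Q_r$ stops at
$r_\Lambda\propto\Lambda^{1/(2n+1)}$, and the whole region $r\lesssim r_\Lambda$
contributes ${\cal O}(r_\Lambda^{2n}+r_\Lambda^2)={\cal O}(\Lambda^p)$. A term
$(\Lambda/Q_r)^a$, integrated over $r>r_\Lambda$, gives
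${\cal O}(\Lambda^{\min(a,p)})$. Both $a=1$ and $a=1/n$ exceed $p$, so the
effects (a)--(c) are contained in the remainder of Eq.~(\ref{main}). For $a=1/2$
the integrals behave as $\int dr\,r^{n-3/2}$ and $\int dr\,r^{1/2-n}$. They
converge in our range of $n$, and extending them to $r=0$ costs
${\cal O}(\Lambda^p)$. This completes the derivation.\footnote{Outside the range
$1/2<n<3/2$, one of the two integrals diverges at $r=0$ and the same counting
gives $p\le1/2$. Changing $n$ is therefore not a remedy.}

\medskip\noindent
The square root is already present in the NNLO calculation. One soft-collinear
gluon is emitted with probability $(C_i\as/\pi^2)\,dY\,d^2k_t/k_t^2$, where
$C_q=C_F$ and $C_g=C_A$. Writing $k_x=\omega x$, we have
\begin{equation}
\label{Yint}
\int_{-\infty}^{\infty}dY\,\min\big(e^{Y},\,s\,k_x\,e^{-Y}\big)=2\sqrt{s\,k_x}
\qquad(k_x>0)\,.
\end{equation}
The gluons with $k_t<k_0$ thus contribute to the NNLO cross section the amount
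\begin{equation}
\label{nnlo}
\frac{4\,\Gamma(3/4)}{\pi^{3/2}\,\Gamma(5/4)}\;\as\sqrt{k_0}\;
\big(C_F\Sigma_q+C_A\Sigma_g\big)+{\cal O}(k_0^{\,p})\,.
\end{equation}
At hadron level, Eq.~(\ref{main}) has the same status as the corresponding
formulae for event shapes~\cite{LS}: it assumes that soft factorization holds for
the non-perturbative radiation. We show next that perturbation theory itself
requires the $\sqrt\Lambda$ term.

\section{Diphoton production at large orders}
\label{sec:large}
\noindent
We consider the channel $qg\to\gamma\gamma q$, with both photons attached to the
primary quark line, and we add one gluon dressed by any number of quark loops.
As in Ref.~\cite{FLN}, the incoming vector boson is treated as Abelian and couples
only to the primary line.\footnote{By coherence, the colour of the incoming gluon
does not affect the region~(\ref{region}), which is sensitive only to the charge
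$C_F$ of the outgoing quark. The term $\Sigma_g$ is subleading in $n_f$, since
$g\to q\bar q$ has no soft singularity.} For any IR safe cuts, the sum of these
corrections is~\cite{BBB,NS,FLN}
\begin{equation}
\label{chain}
\sum_{k\ge0}c_k\,b_0^k\,\as^{k+1}=-\frac{1}{\pi b_0}\int_0^\infty d\lambda\;
t'(\lambda)\,\arctan\frac{\pi b_0\as}{1+b_0\as\ln(\lambda^2/\mu_C^2)}\;.
\end{equation}
Here $\mu_C=e^{5/6}\mu_R$ and $b_0=-n_f/6\pi$; in applications $b_0$ is replaced
by $(33-2n_f)/12\pi$. The function $\as t(\lambda)$ is the first-order correction
computed with a gluon of mass $\lambda$. The real gluon decays into a massless
quark pair, with a distribution normalized to one, \emph{before} the cuts are
applied. The coupling of the tree-level process is included in $c_k$, so that
$k=0$ corresponds to NNLO and $k=1$ to N$^3$LO. The initial-state collinear
counterterms have no primary quark near a photon and do not affect the
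$\sqrt\lambda$ term. The Borel transform of Eq.~(\ref{chain}) is
\begin{equation}
\label{borel}
B(u)\equiv\sum_{k\ge0}c_k\frac{u^k}{k!}=-\frac{\sin\pi u}{\pi u}
\int_0^\infty d\lambda\;t'(\lambda)\left(\frac{\mu_C^2}{\lambda^2}\right)^{u}.
\end{equation}
The analysis of Section~\ref{sec:power} applies to $t(\lambda)$, with $\lambda$
in place of $\Lambda$. We will obtain
\begin{equation}
\label{tlambda}
t(\lambda)=t(0)+\frac{2C_F}{\pi}\,I\,\Sigma_q\,\sqrt\lambda+{\cal O}(\lambda^p)\,,
\qquad -1.29<I<-0.19\,.
\end{equation}
The constant $I$ is given in Eqs.~(\ref{split}) and~(\ref{I0}) below. The gluon
decay cannot be ignored in its calculation~\cite{NS}. It contributes at the same
power and with the opposite sign, and it could in principle cancel the effect.

\medskip\noindent
Let the gluon have transverse momentum ${\bf k}_t=(K,k_y)$ relative to the quark,
and let $m_t^2=k_t^2+\lambda^2$. We parametrize its decay by a unit vector
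${\bf v}=({\bf v}_\perp,v_3)$, with ${\bf v}_\perp=(v_1,v_2)$:
\begin{equation}
\omega_1=z\,\omega\,,\qquad z=\tfrac12(1-v_3)\,,\qquad
{\bf k}_{1t}=z\,{\bf k}_t+\tfrac12\lambda\,{\bf v}_\perp\,.
\end{equation}
The two-body phase space is uniform in ${\bf v}$, and we denote the corresponding
average by $\langle\cdots\rangle_v$. Let $\ell$ and $\bar\ell$ be the directions
of the Wilson lines, and let $q$, $q_1$, $q_2$ be the momenta of the gluon and of
its decay products. The eikonal current
$j=\ell/(\ell\cdot q)-\bar\ell/(\bar\ell\cdot q)$ satisfies
\begin{equation}
j^2=-\frac{4}{m_t^2}\,,\qquad
j\cdot q_1=-j\cdot q_2=\frac{\lambda\,({\bf k}_t\cdot{\bf v}_\perp+\lambda v_3)}{m_t^2}\,.
\end{equation}
The squared amplitude is proportional to
$2(j\cdot q_1)(j\cdot q_2)-j^2\,q_1\cdot q_2$. After normalizing the decay
distribution, we obtain
\begin{equation}
\label{measure}
\langle W\rangle=\frac{C_F\as}{\pi^2}\int dY\,\frac{d^2k_t}{m_t^2}\,
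\left\langle\frac32\left[1-\frac{({\bf k}_t\cdot{\bf v}_\perp+\lambda v_3)^2}{m_t^2}
\right]W\right\rangle_v .
\end{equation}

\medskip\noindent
We first integrate over $Y$, and write $\int dY\,W=2\sqrt s\,g$. Let
$\kappa_j=\omega_jx_j$, so that $\kappa_1+\kappa_2=K$. If both $\kappa_j$ are
negative, then $g=0$. If only one is positive, Eq.~(\ref{Yint}) gives
$g=\sqrt{\max\kappa_j}$. If $x_1>x_2>0$, then
$W=\min(\omega_1+\omega_2,\;\omega_1+sx_2,\;sx_1)$. The middle entry is the
smallest one in some range of $Y$ if and only if
$\omega_1x_2<\omega_2(x_1-x_2)$. Integrating piece by piece, we find
\begin{equation}
\label{g}
g=\begin{cases}
\sqrt{\omega_2x_2}+\sqrt{\omega_1(x_1-x_2)}\,, & \omega_1x_2<\omega_2(x_1-x_2)\,,\\[2pt]
\sqrt{\omega\,x_1}\,, & \hbox{otherwise}\,.
\end{cases}
\end{equation}
The case $x_2>x_1>0$ follows by exchanging the labels. When both $\kappa_j$ are
positive, we have the bounds
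\begin{equation}
\label{gbounds}
\sqrt K\le g\,,\qquad g\le\sqrt{\kappa_1}+\sqrt{\kappa_2}\,,\qquad
g\le\sqrt{\omega\max x_j}\;.
\end{equation}
The first one is immediate for the lower line of Eq.~(\ref{g}). For the upper
line it follows from
$g^2-K=2\sqrt{\omega_1x_2\,\omega_2(x_1-x_2)}-\omega_1x_2\ge0$. The second one
follows from Eq.~(\ref{subadd}), and the third from $W\le\min(\omega,s\max x_j)$.

\medskip\noindent
We now use units with $\lambda=1$ and define
\begin{equation}
A=\sqrt{1+K^2}\,,\qquad \xi=\frac KA\,,\qquad \tau=\frac{v_1-Kv_3}{A}\,,
\qquad\hbox{so that}\qquad \kappa_{1,2}=\frac A2\,(\xi\pm\tau)\,.
\end{equation}
The variable $\tau$ is the projection of ${\bf v}$ on a unit vector, and is
therefore uniform in $[-1,1]$. The function $g$ does not depend on $k_y$, and
\begin{equation}
\int\frac{dk_y}{m_t^2}\,\frac32\left[1-\frac{(Kv_1+k_yv_2+v_3)^2}{m_t^2}\right]
=\frac{3\pi}{2A}\left[1-\frac{v_2^2}{2}-\frac{(Kv_1+v_3)^2}{2A^2}\right]
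=\frac{3\pi}{4A}\,(1+\tau^2)\,.
\end{equation}
Equation~(\ref{measure}) then gives the $\sqrt\lambda$ term of
Eq.~(\ref{tlambda}), with
\begin{equation}
\label{I}
I={\rm FP}\int_{-\infty}^{\infty}\frac{dK}{A}\,
\Big\langle\tfrac34(1+\tau^2)\,g\Big\rangle_v\,.
\end{equation}
The integrand behaves as $K^{-1/2}+{\cal O}(K^{-3/2})$ for $K\to+\infty$. The
symbol FP (finite part) means that the divergence $2\sqrt{K_{max}}$ is dropped.
Once units are restored, this term is independent of $\lambda$ and belongs to
$t(0)$.

\medskip\noindent
To evaluate Eq.~(\ref{I}), we add and subtract $\sqrt K$ in the region where both
$\kappa_j$ are positive, namely $K>0$ and $|\tau|<\xi$:
\begin{equation}
\label{split}
I=I_0+J\,,\qquad
J=\int_0^\infty\frac{dK}{A}\,\Big\langle\tfrac34(1+\tau^2)\,
\theta(\xi-|\tau|)\,\big(g-\sqrt K\big)\Big\rangle_v\,.
\end{equation}
The term $I_0$ can be computed exactly. Since $dK/A=d\xi/(1-\xi^2)$ and
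$\sqrt A=(1-\xi^2)^{-1/4}$, we have
$I_0={\rm FP}\int_{-1}^1d\xi\,(1-\xi^2)^{-5/4}G(\xi)$, where
\begin{align}
G(\xi)&=\frac34\int_{|\xi|}^1d\tau\,(1+\tau^2)\sqrt{\frac{\xi+\tau}{2}}
+\frac34\,\theta(\xi)\sqrt\xi\,\Big(\xi+\frac{\xi^3}{3}\Big)\nonumber\\
&=\frac{(1+\xi)^{3/2}\,(25-6\xi+4\xi^2)}{35\sqrt2}
-\theta(\xi)\,\xi^{3/2}\Big(\frac14+\frac{9\xi^2}{140}\Big)\,.
\end{align}
Note that $G(1)=1$, as the normalization of the decay requires. The finite parts
are analytically continued Beta functions:
\begin{align}
{\rm FP}\int_{-1}^1d\xi\,\frac{(1+\xi)^{1/4}}{(1-\xi)^{5/4}}\,\{1,\xi,\xi^2\}
&=-\sqrt2\,\pi\,\Big\{1,\frac32,\frac{13}{8}\Big\}\,,\nonumber\\
{\rm FP}\int_0^1d\xi\,\frac{\xi^{3/2}}{(1-\xi^2)^{5/4}}\,\{1,\xi^2\}
&=-\frac{\pi}{\sqrt2}\,\Big\{1,\frac54\Big\}\,.
\end{align}
We thus obtain
\begin{equation}
\label{I0}
I_0=-\frac{9\pi}{14}+\frac{37\pi}{112\sqrt2}=-1.2857\ldots
\end{equation}

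\medskip\noindent
The first bound in Eq.~(\ref{gbounds}) shows that $J\ge0$. To bound $J$ from
above, we divide the integral at $K=2$. For $K<2$ we use the second bound in
Eq.~(\ref{gbounds}). With $\tau=\xi y$, the integrand of $J$ is at most
\begin{equation}
\frac{\xi\sqrt K}{A}\int_{-1}^1dy\,\frac38(1+\xi^2y^2)
\left[\sqrt{\frac{1+y}{2}}+\sqrt{\frac{1-y}{2}}-1\right]
=\frac{K^{3/2}}{1+K^2}\Big(\frac14+\frac{9\xi^2}{140}\Big)
\le\frac{11}{70}\sqrt K\,.
\end{equation}
This range contributes at most $22\sqrt2/105$. For $K>2$ we use the third bound.
The symmetry ${\bf v}\to-{\bf v}$ exchanges the two particles, so we can average
over the hemisphere $v_1>0$. There $x_1>x_2$ and $\omega x_1=K+c$, with
$c=v_1/(1-v_3)$. Hence $g-\sqrt K\le c/(2\sqrt K)$. The hemisphere averages are
\begin{equation}
\langle c\rangle=1\,,\qquad \langle c\,v_1^2\rangle=\tfrac13\,,\qquad
\langle c\,v_3^2\rangle=\tfrac12\,,\qquad \langle c\,v_1v_3\rangle=\tfrac16\,,
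\end{equation}
and they give
\begin{equation}
\Big\langle\tfrac34(1+\tau^2)\,c\Big\rangle=\frac{1-K/4+9K^2/8}{1+K^2}\le\frac98\,.
\end{equation}
Using $A>K$, this range contributes at most
$\frac{9}{16}\int_2^\infty dK\,K^{-3/2}=9\sqrt2/16$. Altogether,
\begin{equation}
\label{Jbound}
0\le J\le\frac{22\sqrt2}{105}+\frac{9\sqrt2}{16}=1.0918\ldots<|I_0|\,.
\end{equation}
This proves the inequalities in Eq.~(\ref{tlambda}). In particular, $I\ne0$.

\medskip\noindent
Inserting Eq.~(\ref{tlambda}) in Eq.~(\ref{borel}), we find that the singularity
of $B(u)$ closest to the origin is a simple pole at $u=1/4$. There is no other IR
singularity for $u<p/2$, and the ultraviolet renormalons start at $u=-1$. The
perturbative coefficients therefore behave as
\begin{equation}
\label{asym}
c_k=\frac{4\sqrt2}{\pi^2}\;C_F\,|I|\,\sqrt{\mu_C}\;\Sigma_q\;\,4^k\,k!\,
\Big[1+{\cal O}(\zeta^k)\Big]\qquad\hbox{for any }\zeta>\frac1{2p}\,.
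\end{equation}
For $n=1$, any $\zeta>3/4$ is allowed. A linear power correction would give only
$2^kk!$. With $\Lambda^2=\mu_R^2\,e^{-1/(b_0\as)}$, the imaginary part of the
Borel sum, divided by $\pi$, is $\delta\Omega_q\,\Sigma_q$, where
\begin{equation}
\label{ambiguity}
\delta\Omega_q=\frac{\sqrt2\,e^{5/12}}{\pi^2\,b_0}\;C_F\,|I|\,\sqrt\Lambda\,.
\end{equation}
This ambiguity has precisely the form of the quark term in Eq.~(\ref{main}). The
quantities $\sigma_{\rm pert}$ and $\Omega_i$ must thus be defined with the same
prescription.

\medskip\noindent
As a check of the normalization, we can omit the decay and set
$g=\theta(K)\sqrt K$. Then $I$ becomes $-2\,\Gamma(3/4)^2/\sqrt\pi$. The resulting
residue agrees, apart from the factor $e^{5/12}$, with the one obtained by
inserting $\as(k_t^2)$ in the massless integral that leads to Eq.~(\ref{nnlo}).

\section{A weighted cone isolation}
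\label{sec:weighted}
\noindent
The square root comes from the minimum in Eq.~(\ref{W}): the most restrictive
cone passes through the core of a jet. This suggests replacing the continuum of
conditions~(\ref{smooth}) by the single condition
\begin{equation}
\label{weighted}
V\equiv\sum_{r_j\le R}\frac{E_{Tj}}{\cE(r_j)}<1\,.
\end{equation}
The variable $V$ is a weighted energy flow, similar to an angularity~\cite{BKS}
but with a negative angular exponent. For one parton, Eq.~(\ref{weighted})
coincides with Eq.~(\ref{smooth}), so all NLO diphoton predictions are unchanged.
For any number of particles and any $\rho\le R$, it implies
\begin{equation}
\sum_{r_j\le\rho}E_{Tj}\le\cE(\rho)\,V<\cE(\rho)\,.
\end{equation}
Every event that passes the weighted cone therefore passes the smooth cone and the
standard cone, and there is no fragmentation contribution. The variable $V$ is
unchanged by collinear splittings. A soft particle changes it by a fixed amount
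only within an area of order $\omega^{1/n}$ around the photon. The criterion is
thus IR safe for the same reasons as the smooth cone.

\medskip\noindent
We can now repeat the analysis of Section~\ref{sec:power}. Let ${\bf r}_j$ be the
positions of the parton and its companions relative to the photon. Let
$\bar{\bf r}$ be their $E_T$-weighted mean, and let $f({\bf r})=1/\cE(|{\bf r}|)$.
We expand $f$ around $\bar{\bf r}$. The linear term sums to zero, and the second
derivatives are of order $f/r^2$. Hence
\begin{equation}
\label{taylor}
V=E\,f(\bar{\bf r})\left[1+{\cal O}\Big(\sum_j\frac{E_{Tj}}{E}\,
\frac{|{\bf r}_j-\bar{\bf r}|^2}{r^2}\Big)\right].
\end{equation}
On the boundary $V=1$, a soft emission changes $V$ by an amount of order
$(k_t/Q_r)(\delta/r)$. Its integral over $Y$ is dominated by $\delta\sim r$ and is
linear in $k_t$. The region~(\ref{region}) therefore gives no separate
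contribution.

\medskip\noindent
The estimates (a) and (b) are unchanged. In case (c), the mean effect is of order
$r^{-2}\int d^2\rho\,\min(1,\omega/\cE(\rho))$, which is
${\cal O}\big((\Lambda/Q_r)^{\min(1,1/n)}\big)$. The region $r\lesssim r_\Lambda$
has the same weight as before. We conclude that
\begin{equation}
\label{improved}
\sigma^{\rm weighted}=\sigma^{\rm weighted}_{\rm pert}+{\cal O}(\Lambda^{p})\,.
\end{equation}
The exponent is largest for $n=1$, where $p=2/3$. In this case the Borel
transform~(\ref{borel}) has no IR singularity for $u<1/3$, and the coefficients
$c_k$ grow at most as $3^kk!$, up to powers of $k$.

\medskip\noindent
The new criterion requires no change in the $q_T$ subtraction formalism, because
the hard-collinear coefficient and the counterterm are evaluated with Born
kinematics. Existing results can also be converted directly. The two criteria
differ only if at least two partons lie in the same cone. As in the
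projection-to-Born method~\cite{P2B}, we can therefore write
\begin{equation}
\label{convert}
d\sigma^{\rm weighted}_{{\rm N}^m{\rm LO}}=d\sigma^{\rm smooth}_{{\rm N}^m{\rm LO}}
-d\sigma^{\gamma\gamma+2\,{\rm partons}}_{{\rm N}^{m-2}{\rm LO}}
\big[\Theta_{\rm smooth}-\Theta_{\rm weighted}\big]\,,\qquad m\ge2\,,
\end{equation}
where $\Theta$ is the acceptance function of each criterion. The last term is
finite, since it is the difference of two IR safe cross sections. At NNLO it is a
non-negative tree-level integral, and at N$^3$LO it requires only an NLO
calculation.

\section{Quantitative results}
\noindent
The integrals~(\ref{Sigma}) can be evaluated in closed form for $R\ll1$ and
$\Em\ll p_T^\gamma$. In this limit $\cE(r)=\Em(r/R)^{2n}$ and $\cE'=2n\,\cE/r$. A
soft quark near the photon has the distribution
$(\alpha e_q^2/\pi)(dE/p_T^\gamma)(dr/r)$, which multiplies the Born cross section
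for $\gamma+q$. A soft gluon near either photon has the distribution
$(2C_F\as/\pi)(dE/E)\,r\,dr$, which multiplies the Born diphoton cross section.
Integrating over $E$ and $r$, we obtain
\begin{align}
\Sigma_q&=\frac{2\alpha}{\pi\,(2n-1)}\sum_qe_q^2\int d\sigma^{\gamma q}_{LO}\;F\;
\frac{1}{p_T^\gamma}\sqrt{\frac{2n\,\Em}{R}}\;,\label{Sq}\\
\Sigma_g&=\frac{8C_F\as}{\pi}\,\frac{R^2}{3-2n}\int d\sigma^{\gamma\gamma}_{LO}\;F\;
\sqrt{\frac{2n}{\Em R}}\;.\label{Sg}
\end{align}
In Eq.~(\ref{Sq}), the momentum of the outgoing quark is assigned to the second
photon. The quark term grows as the cone becomes narrower. We can compare it with
the NLO contribution $d\sigma^{\rm in}_q$ of the accepted events that have a quark
inside a cone. At fixed photon momenta and for $n=1$, the ratio is
\begin{equation}
\label{ratio}
\frac{\Omega_q\,d\Sigma_q}{d\sigma_q^{\rm in}}=\frac{4\sqrt2\;\Omega_q}{\sqrt{\Em R}}\;.
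\end{equation}

\medskip\noindent
The value of $\Omega_q$ is not calculable in perturbation theory, but it can be
bounded in models. Suppose that hadronization produces a boost-invariant and
azimuthally symmetric ensemble of particles with limited $k_t$. The mean energy
outside an angle $\delta$ is then $\mu_i/\delta$, for some constant $\mu_i$. The
mean energy in the half-plane $x_j>x$ is $\mu_i/(\pi x)$. Since the mean of a
minimum does not exceed the minimum of the means, Eq.~(\ref{W}) gives
$0<\Omega_i\le2\sqrt{\mu_i/\pi}$. The value $\mu_q\simeq0.5$~GeV that describes
the energy loss of narrow quark jets~\cite{DMS} leads to
$\Omega_q\lesssim0.8$~GeV$^{1/2}$.

\medskip\noindent
The expansion~(\ref{main}) is useful when $\Em R\gg\Lambda$. For the 14~TeV setup
of Ref.~\cite{Cieri} ($\epsilon_\gamma=0.5$, $R=0.4$), we have $\Em R=8$~GeV at
$p_T^\gamma=40$~GeV, and Eq.~(\ref{ratio}) gives roughly
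$2\,\Omega_q/{\rm GeV}^{1/2}$. For the Tevatron setup of the same paper, $\Em R$
is only $0.8$~GeV. Our formulae also apply to hybrid isolation, where the profile
is the smaller of the two thresholds and only its rising part contributes to
$\Sigma_i$. With the parameters of the N$^3$LO calculation~\cite{N3LO}, that part
ends at $r\simeq0.077$, where $Q_r\simeq0.3$~GeV for $p_T^\gamma=40$~GeV. In the
last two cases there is no separation of scales, so the contribution of quarks
inside the smooth cone is not under perturbative control. This contribution is
only a part of the cross section, and we have not evaluated the resulting
uncertainty on the total rate.

\medskip\noindent
The asymptotic terms in Eq.~(\ref{asym}) stop decreasing at $k\simeq1/(4b_0\as)$.
For $\as=0.118$ and $n_f=5$ this gives $k\simeq3.5$, compared with $k\simeq7$ for a
linear renormalon. We note that Eq.~(\ref{asym}) describes large $k$ in the
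large-$n_f$ approximation, and is not a prediction of the full N$^4$LO
coefficient. We also note that the higher-order corrections to $\Sigma_i$ contain
logarithms of $Q_r/\Lambda$, which we have not resummed.

\medskip\noindent
These results show that the smooth cone removes fragmentation at the price of a
$\sqrt\Lambda$ correction, which is missed by calculations at any fixed order.
The standard cone has $\cE'=0$ and no such term, so the correction also enters
the difference between the two criteria. It can be included through
Eq.~(\ref{main}), or removed by using the weighted cone of Eq.~(\ref{weighted}).

\begin{thebibliography}{99}
\bibitem{Binoth} T.~Binoth, J.~P.~Guillet, E.~Pilon and M.~Werlen,
Eur. Phys. J. C 16 (2000) 311.
\bibitem{Catani2011} S.~Catani, L.~Cieri, D.~de~Florian, G.~Ferrera and
M.~Grazzini, Phys. Rev. Lett. 108 (2012) 072001; Erratum, ibid. 117 (2016) 089901.
\bibitem{Cieri} L.~Cieri, \emph{Diphoton production at
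Next-to-Next-to-Leading-Order}, proceedings contribution, arXiv (September 2012).
\bibitem{CG} S.~Catani and M.~Grazzini, Phys. Rev. Lett. 98 (2007) 222002.
\bibitem{Campbell} J.~M.~Campbell, R.~K.~Ellis, Y.~Li and C.~Williams,
JHEP 07 (2016) 148.
\bibitem{Catani2018} S.~Catani, L.~Cieri, D.~de~Florian, G.~Ferrera and
M.~Grazzini, JHEP 04 (2018) 142.
\bibitem{GGHW} T.~Gehrmann, N.~Glover, A.~Huss and J.~Whitehead,
JHEP 01 (2021) 108.
\bibitem{N3LO} M.~Czakon, F.~Eschment, T.~Generet and R.~Poncelet,
arXiv:2604.12613.
\bibitem{Frixione} S.~Frixione, Phys. Lett. B 429 (1998) 369.
\bibitem{Siegert} F.~Siegert, J. Phys. G 44 (2017) 044007.
\bibitem{GHHS} T.~Gehrmann, M.~H\"ofer, A.~Huss and G.~Stagnitto,
arXiv:2612.37336.
\bibitem{ET} M.~A.~Ebert and F.~J.~Tackmann, arXiv:1911.08486.
\bibitem{CNV} J.~Campbell, T.~Neumann and G.~Vita, arXiv:2408.05265.
\bibitem{BFX} T.~Becher, S.~Favrod and X.~Xu, arXiv:2208.01554.
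\bibitem{DMS} M.~Dasgupta, L.~Magnea and G.~P.~Salam, JHEP 02 (2008) 055.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, Nucl. Phys. B 522 (1998) 321.
\bibitem{BTWZ} C.~W.~Bauer, F.~J.~Tackmann, J.~R.~Walsh and S.~Zuberi,
Phys. Rev. D 85 (2012) 074006.
\bibitem{LS} C.~Lee and G.~Sterman, Phys. Rev. D 75 (2007) 014022.
\bibitem{BBB} P.~Ball, M.~Beneke and V.~M.~Braun, Nucl. Phys. B 452 (1995) 563.
\bibitem{NS} P.~Nason and M.~H.~Seymour, Nucl. Phys. B 454 (1995) 291.
\bibitem{FLN} S.~Ferrario Ravasio, G.~Limatola and P.~Nason, arXiv:2011.14114,
Eqs.~(2.13)--(2.22).
\bibitem{MW} A.~V.~Manohar and M.~B.~Wise, Phys. Lett. B 344 (1995) 407.
\bibitem{HMPS} A.~H.~Hoang, S.~Mantry, A.~Pathak and I.~W.~Stewart,
JHEP 12 (2019) 002.
\bibitem{BKS} C.~F.~Berger, T.~Kucs and G.~Sterman, Phys. Rev. D 68 (2003) 014012.
\bibitem{P2B} M.~Cacciari, F.~A.~Dreyer, A.~Karlberg, G.~P.~Salam and
G.~Zanderighi, Phys. Rev. Lett. 115 (2015) 082002.
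\end{thebibliography}

\end{document}
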